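\documentclass[onecolumn,prd,aps,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Tr{\mathrm{Tr}}
\def\bk{{\bf k}}
\def\bx{{\bf x}}
\def\bq{{\bf q}}
\def\bp{{\bf p}}
\def\bb{{\bf b}}
\def\be{{\bf e}}
\def\hz{\hat{\bf z}}
\def\hk{\hat{\bf k}}

\begin{document}

\title{Radiative processes of many uniformly accelerated atoms:\\ a size-independent limit to subradiance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider any number of two-level atoms at rest in a uniformly accelerated frame, coupled to the electromagnetic vacuum, with arbitrary positions, gaps and dipole orientations. We prove that all collective decay rates, and the energy loss by radiation reaction in every state, exceed a fixed fraction of their values for independent atoms. This fraction depends only on the smallest interatomic distance, the largest gap and the range of accelerations. It does not depend on the number of atoms. No such bound holds for inertial atoms at any temperature. For acceleration $\alpha$ and small spacing $d$ the bound has the form $e^{-C/\alpha d}$, which is optimal, and we find the exact exponent for chains perpendicular and parallel to the acceleration. As a consequence, the weak-coupling dynamics has no decoherence-free states, relaxes at a size-independent rate, and makes every state fully separable within a finite time.
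\end{abstract}

\maketitle

\section{Introduction}

Entangled atoms can radiate much more slowly than independent ones~\cite{dicke}. For two atoms the suppression is complete only when they coincide, but in a large inertial array it can be made as strong as one likes at fixed spacing. In a chain of $N$ atoms spaced by less than half a wavelength the slowest decay rates fall as $N^{-3}$, and the infinite chain has perfectly dark modes~\cite{asenjo,zhang}. Subradiance of ordered arrays is now studied in the laboratory~\cite{douglas}.

The influence of acceleration on such processes was examined by Menezes and Svaiter~\cite{ms}. Using the formalism of Dalibard, Dupont-Roc and Cohen-Tannoudji (DDC)~\cite{ddc}, they obtained the contributions of vacuum fluctuations and radiation reaction to the rate of variation of the energy of two atoms placed on a line parallel to the acceleration. For equal accelerations, which in that geometry means coincident atoms, they found the antisymmetric Bell state to be decoherence-free. They also anticipated that a master equation would give disentanglement in finite time for large relative accelerations.

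Much is now known about two atoms. Zhou and Yu showed that in the symmetric and antisymmetric states the energy changes through radiation reaction alone~\cite{zhou}. Stationary entanglement on a common world line was found in Ref.~\cite{benatti} and classified for general couplings in Ref.~\cite{facchi}. Sudden death at finite separation was studied in Refs.~\cite{hu,yang,soares}, and the subradiant rate of a close pair in Ref.~\cite{dubey}. For more atoms, Richter {\it et al.} derived a master equation in $1+1$ dimensions and found degenerate stationary states~\cite{richter}. Saha {\it et al.} described long-lived prethermal states of nearly coincident atoms~\cite{saha}, and Ref.~\cite{mpemba} treats the relaxation of a chain at fixed $N$ and small spacing. As far as we know, none of these works bounds the decay rates from below as $N$ grows. It has therefore remained open whether a large accelerated array can approach the decoherence-free state of Ref.~\cite{ms} while its atoms are kept apart, as an inertial array can.

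Here we show that it cannot, whatever the arrangement of the atoms. We also determine how dark an accelerated chain can be, and we bound the relaxation and disentanglement times of arbitrary $N$-atom states. All results refer to point atoms and to second order in the dipole moments, as in Ref.~\cite{ms}.

Section~\ref{model} sets up the model and extends the DDC rates to $N$ atoms. Section~\ref{results} states and discusses the results, and Section~\ref{concl} concludes. The proofs are in the Appendices. We set $\hbar=c=k_B=1$ and use Heaviside--Lorentz units.

\section{Many atoms coupled with the electromagnetic field}
\label{model}

With $t=z\sinh\eta$ and $x_3=z\cosh\eta$, the metric of the Rindler wedge is
\beq
ds^2=z^2d\eta^2-dz^2-d\bx^2,\qquad z>0,\quad \bx\in\mathbb R^2 .
\eeq
Atom $j=1,\dots,N$ is held at ${\bf r}_j=(\bx_j,z_j)$. Its proper acceleration is $\alpha_j=1/z_j$, its proper time is $z_j\eta$, and its proper distance from atom $l$ is $|{\bf r}_j-{\bf r}_l|$. It has a gap $\omega_j>0$ and a real dipole matrix element $\bm\mu_j\neq0$. Evolution in $\eta$ is generated by the field Hamiltonian together with
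\beq
H_A=\sum_j\nu_jS_j^+S_j^-,\qquad H_I=-\sum_jX_jF_j,\qquad \nu_j=\frac{\omega_j}{\alpha_j}.
\eeq
Here $S_j^+=|e_j\rangle\langle g_j|$, $X_j=S_j^++S_j^-$ and $F_j=z_j\bm\mu_j\cdot{\bf E}({\bf r}_j)$, where ${\bf E}$ is the electric field in the rest frame of the atoms. In the Minkowski vacuum,
\beq
\langle F_j(\eta)F_l(\eta')\rangle=\int_0^\infty\frac{d\nu}{2\pi}\,\Gamma_{jl}(\nu)\left[(n+1)e^{-i\nu(\eta-\eta')}+n\,e^{i\nu(\eta-\eta')}\right],\qquad n=\frac1{e^{2\pi\nu}-1}.
\label{corr}
\eeq
The real symmetric matrix $\Gamma_{jl}(\nu)$ is given in Appendix~\ref{A}.

We call two atoms resonant if $\nu_j=\nu_l$. Cross terms between nonresonant atoms oscillate in $\eta$ and average to zero. The decay matrix is therefore $\Gamma_{jl}=\Gamma_{jl}(\nu_j)$ for resonant atoms and zero otherwise. Its diagonal entries are the known single-atom rates~\cite{zhu},
\beq
\Gamma_j\equiv\Gamma_{jj}=z_j\,\frac{\bm\mu_j^2\,\omega_j(\omega_j^2+\alpha_j^2)}{3\pi}.
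\label{single}
\eeq
The quantity we study is
\beq
g=\text{smallest eigenvalue of } G,\qquad G_{jl}=\frac{\Gamma_{jl}}{\sqrt{\Gamma_j\Gamma_l}} .
\eeq
It is the largest number such that the matrix $\Gamma-g\,\mathrm{diag}(\Gamma_j)$ is positive semidefinite. Independent atoms have $g=1$, and the decoherence-free state of Ref.~\cite{ms} corresponds to $g=0$.

In the DDC formalism the vacuum-fluctuation contribution is
\beq
\Bigl\langle\frac{dH_A}{d\eta}\Bigr\rangle_{VF}=\frac i2\sum_{j,l}\int_{-\infty}^\eta d\eta'\,\langle\{F_j(\eta),F_l(\eta')\}\rangle\,\partial_\eta\langle[X_j(\eta),X_l(\eta')]\rangle ,
\eeq
with freely evolving operators. The radiation-reaction contribution has the commutator and anticommutator interchanged~\cite{ddc,ms}. We insert Eq.~(\ref{corr}) and drop the oscillating terms. For $\nu,\nu'>0$ the integrals of $\cos\nu s\cos\nu's$ and $\sin\nu s\sin\nu's$ over $s>0$ both equal $(\pi/2)\delta(\nu-\nu')$. Hence, in any atomic state,
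\begin{align}
\Bigl\langle\frac{dH_A}{d\eta}\Bigr\rangle_{VF}&=-\frac12\sum_j\nu_j\Gamma_j\coth(\pi\nu_j)\,\langle[S_j^+,S_j^-]\rangle,\label{vf}\\
\Bigl\langle\frac{dH_A}{d\eta}\Bigr\rangle_{RR}&=-\frac12\sum_{j,l}\nu_j\Gamma_{jl}\,\langle\{S_j^+,S_l^-\}\rangle .\label{rr}
\end{align}
All collective effects reside in radiation reaction, in agreement with the two-atom result of Ref.~\cite{zhou}.

The same matrix governs the weak-coupling master equation~\cite{davies},
\begin{align}
\frac{d\rho}{d\eta}&=-i[H,\rho]+\mathcal D_\Gamma\rho,\label{master}\\
\mathcal D_\Gamma\rho&=\sum_{j,l}\Gamma_{jl}\Bigl[(n_j+1)\bigl(S_l^-\rho S_j^+-\tfrac12\{S_j^+S_l^-,\rho\}\bigr)+n_j\bigl(S_j^+\rho S_l^--\tfrac12\{S_l^-S_j^+,\rho\}\bigr)\Bigr],\nonumber
\end{align}
where $n_j=n(\nu_j)$. The Hamiltonian $H$ contains $H_A$, the level shifts and the dipole-dipole exchange. We shall use only the fact that $[H,H_A]=0$.

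\section{Rate of variation of the atomic energy and lifetime of entangled states}
\label{results}

\subsection{Statement of the main results}

Suppose that all interatomic distances are at least $d>0$, and define
\beq
\ell=\min\{d,\;1/\omega_{\max},\;1/\alpha_{\max}\},\qquad h=\max_{\nu_j=\nu_l}|z_j-z_l| .
\eeq
One always has $h\le1/\alpha_{\min}-1/\alpha_{\max}$. If all gaps are equal, resonant atoms have equal accelerations and $h=0$.

\begin{theorem}\label{t1}
There is an absolute constant $C$ such that, for every $N$, every arrangement of the atoms and all dipole orientations,
\beq
g\ \ge\ \exp\left[-\frac{C}{\alpha_{\min}\ell}\Bigl(1+\frac h\ell\Bigr)\right].
\label{floor}
\eeq
\end{theorem}

The matrix $\langle\{S_j^+,S_l^-\}\rangle$ is positive semidefinite with unit diagonal. Equation~(\ref{rr}) therefore gives, in every state,
\beq
\Bigl\langle\frac{dH_A}{d\eta}\Bigr\rangle_{RR}\le-\frac g2\sum_j\nu_j\Gamma_j .
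\label{rrbound}
\eeq
By Theorem~\ref{t1}, entanglement cannot reduce radiation reaction below a size-independent fraction of its value for independent atoms. For the same reason, the emission rate $\sum(n_j+1)\Gamma_{jl}\langle S_j^+S_l^-\rangle$ is at least $g$ times that of independent atoms with the same populations.

For chains the exponent can be found exactly. The chains below need not be regular. For $k\ge\omega$ put
\beq
\Theta(k)=\sqrt{k^2-\omega^2}-\omega\arccos(\omega/k).
\eeq

\begin{theorem}\label{t2}
(a) Consider atoms with common gap $\omega$ and acceleration $\alpha$ on a line perpendicular to the acceleration, with spacings at least $d$. Let $g_\perp$ be the infimum of $g$ over $N$, the positions and the dipole orientations. If $\omega d<\pi$, then
\beq
\lim_{\alpha\to0}\,(-\alpha\ln g_\perp)=2\,\Theta(\pi/d).
\label{perp}
\eeq
(b) Consider atoms with common $\nu$ on a line parallel to the acceleration, with $|\ln(\alpha_j/\alpha_l)|\ge\delta$ for $j\ne l$. Let $g_\parallel$ be the corresponding infimum. For all $\nu,\delta>0$,
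\beq
g_\parallel\ \ge\ \frac{12}{\pi^3}\,\frac{\sinh\pi\nu}{\nu(1+\nu^2)\left[\cosh(\pi^2/\delta+\pi)+\cosh\pi\nu\right]} .
\label{axial}
\eeq
If $\delta\to0$ with $\nu\delta\in(0,\pi)$ fixed, then $-\delta\ln g_\parallel\to\pi(\pi-\nu\delta)$.

In both cases long regular chains attain the limiting exponent.
\end{theorem}

Part (b) concerns the geometry of Ref.~\cite{ms}, with any number of atoms and no restriction on the range of accelerations. Part (a) shows that the form of Eq.~(\ref{floor}) cannot be improved when $h=0$. Indeed, for $\omega d\le1$ and small $\alpha$ one has $\ell=d$ and $\Theta(\pi/d)>1/d$.

We turn to the full dynamics. Let $D(\rho\|\rho')=\Tr\,\rho(\ln\rho-\ln\rho')$ be the relative entropy, and set
\beq
\rho_U=\frac{e^{-2\pi H_A}}{\Tr\,e^{-2\pi H_A}},\qquad \lambda=g\min_j\left[\Gamma_j\coth\pi\nu_j\right],\qquad B=\sum_j\ln\left(1+e^{2\pi\nu_j}\right).
\eeq
The state $\rho_U$ is a product of Gibbs states at the local Unruh temperatures $\alpha_j/2\pi$.

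\begin{theorem}\label{t3}
Every solution of Eq.~(\ref{master}) satisfies
\beq
D(\rho(\eta)\|\rho_U)\le e^{-\lambda\eta}D(\rho(0)\|\rho_U)\le B\,e^{-\lambda\eta}.
\label{relax}
\eeq
Moreover, $\rho(\eta)$ is fully separable for all $\eta\ge5B/\lambda$.
\end{theorem}

Suppose the gaps, accelerations and dipole strengths stay in fixed compact subsets of $(0,\infty)$, and $d$ is fixed. Then Theorem~\ref{t1} bounds $\lambda$ from below independently of $N$. The only stationary state is $\rho_U$, and there is no decoherence-free subspace. By Pinsker's inequality every initial state is close to $\rho_U$ in trace norm after a time $O(\ln N)$, and it is exactly separable after a time $O(N)$. This establishes the finite-time disentanglement anticipated in Ref.~\cite{ms}, for any number of separated atoms and any relative accelerations.

\subsection{Discussion}

An inertial spin wave with wave number $k>\omega$ is dark because no photon has both its frequency and its momentum. In the accelerated frame the conserved frequency is $\nu$, and the local frequency $\nu/z$ grows without limit towards the horizon. A photon of any transverse momentum $k$ can therefore propagate in the region $z<\nu/k$. The atoms reach this region by tunnelling, with exponent
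\beq
\int_{\nu/k}^{1/\alpha}dz\,\sqrt{k^2-\nu^2/z^2}=\frac{\Theta(k)}{\alpha}.
\eeq
The mechanism resembles the bending loss of an optical fibre~\cite{marcuse}. Theorem~\ref{t1} says that no arrangement of the atoms can close all these channels by interference.

The effect is not thermal. The matrix $G$ is fixed by the field commutator and is independent of the state of the field. For an inertial chain with $\omega d<\pi$ one has $g\to0$ as $N\to\infty$ at every temperature. The limits $\alpha\to0$ and $N\to\infty$ thus probe a difference between acceleration and a heat bath which is qualitative: the infimum of $g$ is positive in one case and zero in the other.

The tunnelling factor can also greatly exceed the Unruh factor $e^{-2\pi\omega/\alpha}$. For a spacing of $0.45$ wavelengths, Eq.~(\ref{perp}) gives the exponent $2\Theta(\pi/d)/\alpha\simeq0.067\,\omega/\alpha$, about ninety times smaller than $2\pi\omega/\alpha$. The effect is nevertheless negligible at the accelerations available to real atoms.

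Exact resonance is not essential. When some of the $\nu_j$ differ by amounts comparable with the linewidths, the usual procedure is to assign them a common value and keep the detunings in $H$. The theorems apply to that description as well, since such detunings commute with $H_A$. This is the reason for allowing $h>0$ in Theorem~\ref{t1}.

\section{Conclusions and perspectives}
\label{concl}

The decoherence-free state of two coincident accelerated atoms cannot be approached by enlarging an array of separated atoms. Uniform acceleration puts a lower bound on every collective decay rate. The bound is independent of the size and shape of the array, and it controls radiation reaction, relaxation and the survival of entanglement.

We have not optimized the constant $C$, and we do not know whether the linear dependence on $h$ in Eq.~(\ref{floor}) is necessary. The sharp exponent for planar arrays is also open. Finally, Eq.~(\ref{master}) is a weak-coupling limit taken at fixed $N$. Our estimates for it are uniform in $N$, but we have not estimated the corrections to that limit.

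\appendix

\section{Modes and correlation functions of the electromagnetic field}
\label{A}

Let $u(z)=K_{i\nu}(kz)$, with $k=|\bk|$ and $\bk\in\mathbb R^2$, and let $\chi=(\sinh\pi\nu/4\pi^4)^{1/2}\,u\,e^{i\bk\cdot\bx-i\nu\eta}$. The two normalized physical Rindler modes are~\cite{chm}
\beq
A^{(1)}=\chi\,(\hz\times\hk)\cdot d\bx,\qquad A^{(2)}=k^{-1}\left(z\,\partial_z\chi\,d\eta-i\nu\chi\,dz/z\right).
\eeq
In the Minkowski vacuum each has the thermal occupation $n(\nu)$. We compute $E_i=z^{-1}(\partial_iA_\eta-\partial_\eta A_i)$ and use Bessel's equation. Up to constant phases, the result is $\chi/u$ times
\beq
{\bf f}_1=\frac\nu z\,u\;\hz\times\hk,\qquad {\bf f}_2=k\,u\,(\hz-im\hk),\qquad m=-\frac{\partial_zu}{ku}.
\eeq
This gives Eq.~(\ref{corr}) with
\beq
\Gamma_{jl}(\nu)=\frac{z_jz_l\sinh\pi\nu}{2\pi^3}\int d^2k\sum_{a=1,2}[\bm\mu_j\cdot{\bf f}_a(z_j)]\,[\bm\mu_l\cdot{\bf f}_a(z_l)]^*\,e^{i\bk\cdot(\bx_j-\bx_l)} .
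\eeq
The matrix is real, as one sees from $\bk\to-\bk$. Equation~(\ref{single}) follows from Bessel's equation and the integrals
$$
\int_0^\infty sK_{i\nu}^2\,ds=\frac{\pi\nu}{2\sinh\pi\nu},\qquad \int_0^\infty s^3K_{i\nu}^2\,ds=\frac{\pi\nu(1+\nu^2)}{3\sinh\pi\nu}.
$$

Since $G$ is block diagonal, it suffices to treat a set of mutually resonant atoms. Put $\bp_j=c_j\bm\mu_j/|\bm\mu_j|$. Then $\sum c_jG_{jl}c_l^*$ equals
\beq
Q=\mathcal N\int d^2k\sum_{a=1,2}\Bigl|\sum_jz_j^2\,\bp_j\cdot{\bf f}_a(z_j)\,e^{i\bk\cdot\bx_j}\Bigr|^2,\qquad \mathcal N=\frac{3\sinh\pi\nu}{2\pi^2\nu(1+\nu^2)}\ge\frac3{2\pi}.
\label{Q}
\eeq
The last inequality follows from the product formula for $\sinh$. We shall bound $Q/\sum|\bp_j|^2$ from below for arbitrary complex vectors $\bp_j$.

\begin{lemma}\label{l1}
Let $\bar\nu^2=\nu^2+1/4$, $v=\sqrt z\,u$ and $w=-\partial_zv/v$. For $kz>\bar\nu$ one has $v>0$ and
\beq
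\sqrt{k^2-\bar\nu^2/z^2}\le w\le k,\qquad 0\le k-w\le\frac{\bar\nu^2}{kz^2},\qquad 0\le\partial_zw\le\frac{\bar\nu^2}{z^2}.
\label{ric}
\eeq
Furthermore, with $\Psi_\nu(x)=\sqrt{x^2-\nu^2}+\nu\arcsin(\nu/x)$ and $x>\bar\nu$,
\beq
\sqrt{\frac\pi{2x}}\;e^{-\Psi_{\bar\nu}(x)}\le K_{i\nu}(x)\le\sqrt{\frac\pi2}\;\frac{e^{-\Psi_\nu(x)}}{(x^2-\nu^2)^{1/4}} .
\label{Kb}
\eeq
\end{lemma}

{\it Proof.} Bessel's equation reads $v''=Vv$, where $V=k^2-\bar\nu^2/z^2$ is positive and increasing. As $z\to\infty$, $ve^{kz}\to\sqrt{\pi/2k}$ and $w\to k$. Convexity gives $v>0$ and $w>0$ in the whole region, and $w'=w^2-V$. If $w>k$ at some point, then $w$ increases from there on. If $w<\sqrt V$ at some point, then $w$ decreases from there on. Both contradict $w\to k$. So $\sqrt V\le w\le k$, and the rest of Eq.~(\ref{ric}) follows.

Next, $ve^{kz}=\sqrt{\pi/2k}\,\exp[-\int_z^\infty(k-w)]$. Replacing $w$ by $\sqrt V$ gives the lower bound in Eq.~(\ref{Kb}). For the upper bound, shift $t\to t+i\arcsin(\nu/x)$ in $K_{i\nu}(x)=\frac12\int_{-\infty}^\infty e^{-x\cosh t+i\nu t}dt$ and use $K_0(y)\le\sqrt{\pi/2y}\,e^{-y}$. $\square$

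We note for later use that
\beq
m=\frac{w+1/(2z)}k,\qquad \Psi_{\bar\nu}(x)\le x+\frac{\bar\nu^2}x,\qquad \Psi_{\bar\nu}\le\Psi_\nu+\frac\pi4,\qquad \Psi_\nu(k/\alpha)=\frac{\pi\nu}2+\frac{\Theta(k)}\alpha .
\label{aux}
\eeq
The third relation holds because $\partial_\nu\Psi_\nu\le\pi/2$, and in the fourth $\nu=\omega/\alpha$.

\section{Derivation of the general lower bound}
\label{B}

We prove Theorem~\ref{t1}. The idea is to keep only modes of large transverse momentum and to weight them with a Gaussian. Each atom then radiates into a wave packet whose phase records its transverse position and whose centre records its height. These packets are nearly orthogonal.

Choose units with $\ell=1$. Let $z_0$ be the smallest $z_j$ in the resonant set, and write $\zeta=z-z_0$ and $L=1+h$. The atoms are at mutual distances at least $1$, and
$$
0\le\zeta_j\le h,\qquad z_0\ge1,\qquad \bar\nu^2/z_0^2\le5/4 .
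$$
Set $\sigma=5$ and $k_0=C_0L$, where $C_0\ge4$ will be fixed at the end. In this Appendix $C$ denotes absolute constants that do not depend on $C_0$.

{\it Step 1: reduction to wave packets.} Let $\be$ be one of the four unit vectors $\pm\hat\bx,\pm\hat{\bf y}$. Write $\bk=k_0\be+\bq$, and let $s$ and $t$ be the components of $\bq$ parallel and perpendicular to $\be$. The four discs $|\bq|\le k_0/2$ are disjoint, and $k\ge2$ on them, so Lemma~\ref{l1} applies. It gives
$$
v(z)=v(z_0)\,e^{-k\zeta+\theta},\qquad \theta=\int_{z_0}^z(k-w)\,dz' ,
$$
and, for $0\le\zeta\le L$,
\beq
0\le\theta\le\frac{5L}{2k_0}\le1,\qquad |\partial_\zeta\theta|+|m-1|+|\partial_\zeta m|\le\frac C{k_0}.
\label{small}
\eeq
In Eq.~(\ref{Q}) keep only $a=2$ and only these discs, and insert the factor $e^{-\bq^2/\sigma^2}\le1$. We obtain
\beq
Q\ge\mathcal N\Bigl[\min_{k_0/2\le k\le3k_0/2}k^2v(z_0)^2\Bigr]\sum_{\be}\|T_\be\|^2,
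\label{QT}
\eeq
where the norm is that of $L^2(d^2q)$ and
$$
T_\be={\bf 1}_{|\bq|\le k_0/2}\;e^{-\bq^2/2\sigma^2}\sum_jz_j^{3/2}e^{-k\zeta_j+\theta(\zeta_j)}\,\bp_j\cdot\bigl(\hz-im(\zeta_j)\hk\bigr)\,e^{i\bk\cdot\bx_j}.
$$
Define
$$
{\bf y}=\bq+\sigma^2\zeta\,\be,\qquad \varphi(\bq,\zeta)=e^{-{\bf y}^2/2\sigma^2},\qquad \bb_j=z_j^{3/2}e^{-k_0\zeta_j+\sigma^2\zeta_j^2/2}\,\bp_j .
$$
The vectors $\bb_j$ do not depend on $\be$. Completing the square gives $T_\be=M_\be+E_\be$, with
\begin{align}
M_\be&=\sum_j\bb_j\cdot(\hz-i\be)\,\varphi(\bq,\zeta_j)\,e^{i\bk\cdot\bx_j},\qquad E_\be=\sum_j\bb_j\cdot{\bf R}(\bq,\zeta_j)\,e^{i\bk\cdot\bx_j},\nonumber\\
{\bf R}&=\varphi\left[{\bf 1}_{|\bq|\le k_0/2}\;e^{\theta-(k-k_0-s)\zeta}\,(\hz-im\hk)-(\hz-i\be)\right].
\end{align}

{\it Step 2: the main term.} A Gaussian integration gives
\beq
\Bigl|\int d^2q\;\varphi(\bq,\zeta_j)\varphi(\bq,\zeta_l)\,e^{i\bk\cdot(\bx_j-\bx_l)}\Bigr|=\pi\sigma^2e^{-\sigma^2|{\bf r}_j-{\bf r}_l|^2/4}.
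\eeq
By a volume count, at most $(2r+3)^3$ atoms lie within distance $r+1$ of a given one. The off-diagonal entries in each row of this Gram matrix therefore have absolute sum at most
$$
\pi\sigma^2\sum_{r=1}^\infty(2r+3)^3e^{-25r^2/4}<\frac{\pi\sigma^2}2 .
$$
Hence its eigenvalues exceed $\pi\sigma^2/2$. Since $\sum_\be|\bb\cdot(\hz-i\be)|^2=4|b_z|^2+2|b_x|^2+2|b_y|^2$, we get
\beq
\sum_\be\|M_\be\|^2\ge\pi\sigma^2\sum_j|\bb_j|^2 .
\label{main}
\eeq

{\it Step 3: pointwise size of the remainder.} We claim that, for all $\bq$ and $0\le\zeta\le L$,
\beq
|{\bf R}|+|\partial_\zeta{\bf R}|\le\frac C{C_0}\,(1+|{\bf y}|)^3\,\varphi .
\label{Rb}
\eeq
Note that $|t|\le|{\bf y}|$, that $|\partial_\zeta\varphi|\le|{\bf y}|\varphi$, and that
\beq
\frac{|\bq|}{k_0}\le\frac{|{\bf y}|+\sigma^2L}{k_0}\le\frac C{C_0}(1+|{\bf y}|).
\label{qb}
\eeq
Inside the disc,
$$
0\le k-k_0-s=\frac{t^2}{k+k_0+s}\le\frac{t^2}{k_0},\qquad |\hk-\be|\le\frac{2|\bq|}{k_0}.
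$$
By Eq.~(\ref{small}), the exponent in ${\bf R}$ is at most $1$. Both this exponent and its $\zeta$ derivative are bounded in modulus by $C(1+t^2)/C_0$. So the square bracket in ${\bf R}$ and its $\zeta$ derivative are bounded by $C(1+|{\bf y}|)^2/C_0$, which proves the claim inside the disc. Outside the disc, $|{\bf R}|+|\partial_\zeta{\bf R}|\le C(1+|{\bf y}|)\varphi$ and $1\le2|\bq|/k_0$, so the claim follows from Eq.~(\ref{qb}).

{\it Step 4: norm of the remainder.} We use a Sobolev argument of the kind familiar from the large sieve~\cite{gallagher}. The identity
$$
{\bf R}(\zeta_j)=\int_{\zeta_j}^{\zeta_j+1}\left[{\bf R}-(\zeta_j+1-\zeta)\,\partial_\zeta{\bf R}\right]d\zeta
$$
gives
$$
E_\be=\int_0^Ld\zeta\,\bigl[{\bf R}\cdot{\bf P}_\zeta-\partial_\zeta{\bf R}\cdot\tilde{\bf P}_\zeta\bigr],\qquad {\bf P}_\zeta=\sum_{j\in J_\zeta}\bb_je^{i\bk\cdot\bx_j}.
$$
Here $J_\zeta=\{j:\zeta-1\le\zeta_j\le\zeta\}$, and $\tilde{\bf P}_\zeta$ is the same sum with $\bb_j$ multiplied by $\zeta_j+1-\zeta\in[0,1]$.

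At fixed $\bq$, the point ${\bf y}$ moves along a straight line with speed $\sigma^2$ as $\zeta$ varies. Equation~(\ref{Rb}) therefore implies
$$
\int_0^L(1+{\bf y}^2)^{3/2}\left(|{\bf R}|^2+|\partial_\zeta{\bf R}|^2\right)d\zeta\le\frac C{C_0^2},
$$
uniformly in $\bq$ and $L$. The Cauchy--Schwarz inequality in $\zeta$ then yields
\beq
\|E_\be\|^2\le\frac C{C_0^2}\int_0^Ld\zeta\int d^2q\;\frac{|{\bf P}_\zeta|^2+|\tilde{\bf P}_\zeta|^2}{(1+{\bf y}^2)^{3/2}} .
\eeq
The two-dimensional Fourier transform of $(1+{\bf y}^2)^{-3/2}$ is $2\pi e^{-|\bx|}$. The atoms in $J_\zeta$ lie in a layer of unit thickness, so at most $C(1+r)^2$ of them are within transverse distance $r$ of a given one. Thus $\sum_{l\in J_\zeta}e^{-|\bx_j-\bx_l|}\le C$, and the $\bq$ integral is at most $C\sum_{j\in J_\zeta}|\bb_j|^2$. Each atom belongs to $J_\zeta$ for a unit range of $\zeta$. Hence
\beq
\|E_\be\|^2\le\frac C{C_0^2}\sum_j|\bb_j|^2 .
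\label{err}
\eeq

{\it Step 5: conclusion.} We have $\|T_\be\|^2\ge\frac12\|M_\be\|^2-\|E_\be\|^2$. By Eqs.~(\ref{main}) and~(\ref{err}), we can fix $C_0$ to be an absolute constant so large that
$$
\sum_\be\|T_\be\|^2\ge\sum_j|\bb_j|^2\ge e^{-2k_0h}\sum_j|\bp_j|^2 .
$$
For $k_0/2\le k\le3k_0/2$, Eqs.~(\ref{Kb}) and~(\ref{aux}) give
$$
k^2v(z_0)^2\ge\frac{\pi k}2\exp\Bigl(-2kz_0-\frac{5z_0}{2k}\Bigr)\ge\pi e^{-4k_0z_0},
$$
where we used $k_0\ge4$. Since $\pi\mathcal N>1$, Eq.~(\ref{QT}) becomes
$$
Q\ge e^{-4k_0(z_0+h)}\sum_j|\bp_j|^2 .
$$
Finally, with $h$ taken to be the thickness of the resonant set at hand, $z_0+h\le1/\alpha_{\min}$. Restoring $\ell$ gives Eq.~(\ref{floor}) with $C=4C_0$. $\square$

\section{Evaluation of the exponents for chains}
\label{C}

We prove Theorem~\ref{t2} using two classical facts. The first is Ingham's inequality~\cite{ingham}: if the real numbers $\xi_j$ are at mutual distances at least $\delta$, and $R>\pi/\delta$, then
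\beq
\int_{-R}^Rd\kappa\,\Bigl|\sum_jc_je^{i\kappa\xi_j}\Bigr|^2\ge\frac{4R}\pi\Bigl(1-\frac{\pi^2}{R^2\delta^2}\Bigr)\sum_j|c_j|^2 .
\label{ing}
\eeq
The second is Fej\'er's theorem: for continuous and exponentially decaying $W$,
\beq
\lim_{N\to\infty}\int\frac{d\kappa}{2\pi}\,W(\kappa)\,\frac1N\Bigl|\sum_{j=1}^N(-1)^je^{i\kappa j\delta}\Bigr|^2=\frac1\delta\sum_{r\ \rm odd}W(r\pi/\delta).
\label{fejer}
\eeq

{\it Part (a).} Place the chain along $\hat\bx$ and put ${\bf P}(k_x)=\sum_j\bp_je^{ik_xx_j}$. Equation~(\ref{Q}) becomes
\beq
Q=\mathcal Nz^4\int d^2k\;u^2\left[\omega^2|{\bf P}\cdot(\hz\times\hk)|^2+k^2|{\bf P}\cdot(\hz-im\hk)|^2\right].
\eeq
Let $k$ range over a compact interval above $\omega$, and let $\alpha$ be small. By Eqs.~(\ref{Kb}) and~(\ref{aux}), $\mathcal Nz^4u^2$ lies between two positive multiples of $e^{-2\Theta(k)/\alpha}$, with constants independent of $\alpha$. The upper estimate holds uniformly for all $k\ge\pi/d$.

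Fix $R>\pi/d$ and $\epsilon>0$. Restrict the integral to $|k_x|\le R$ and $R+\epsilon\le k\le R+2\epsilon$. For each $k_x$ the allowed positive $k_y$ fill an interval of length at least $\epsilon$. On this region $|\hat k_y|$ is bounded below. By Lemma~\ref{l1}, $m$ is bounded above and below by positive constants as $\alpha\to0$. Adding the square brackets at $\pm k_y$ gives
$$
2\omega^2\left(\hat k_y^2|P_x|^2+\hat k_x^2|P_y|^2\right)+2k^2\left(|P_z-im\hat k_xP_x|^2+m^2\hat k_y^2|P_y|^2\right).
$$
This controls $P_x$ and $P_y$, and then $P_z$. It is therefore at least $c|{\bf P}|^2$, with $c>0$ independent of $\alpha$. Applying Eq.~(\ref{ing}) to each component of ${\bf P}$, we find
$$
g_\perp\ge c'\,e^{-2\Theta(R+2\epsilon)/\alpha},
$$
with $c'$ independent of $\alpha$. Taking $\alpha\to0$ and then $R\to\pi/d$, $\epsilon\to0$ gives $\limsup(-\alpha\ln g_\perp)\le2\Theta(\pi/d)$.

For the converse take $x_j=jd$ and $\bp_j=(-1)^j\hz/\sqrt N$. The weight $k^2u^2$ is continuous and bounded by $k^2K_0(kz)^2$, so Eq.~(\ref{fejer}) applies after integration over $k_y$. It gives
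$$
g_\perp\le\frac{2\pi}d\sum_{r\ \rm odd}\int dk_y\;\mathcal Nz^4k^2u^2\Big|_{k_x=r\pi/d}\le c''e^{-2\Theta(\pi/d)/\alpha}.
$$
Here we used that $k\ge\pi/d$ in every term and that $\Theta$ is convex and strictly increasing. This proves Eq.~(\ref{perp}).

{\it Part (b).} Set $\bx_j=0$. The angular integration in Eq.~(\ref{Q}) separates the components $p_j^z$ and $\bp_j^\perp$:
\beq
Q=2\pi\mathcal N\int_0^\infty\frac{dk}k\Bigl[\bigl|\textstyle\sum_jp_j^z\,a_1(kz_j)\bigr|^2+\frac{\nu^2}2\bigl|\sum_j\bp_j^\perp a_2(kz_j)\bigr|^2+\frac12\bigl|\sum_j\bp_j^\perp a_3(kz_j)\bigr|^2\Bigr],
\eeq
where $a_1(s)=s^2K_{i\nu}(s)$, $a_2(s)=sK_{i\nu}(s)$ and $a_3(s)=s^2K_{i\nu}'(s)$. Their Mellin transforms $\hat a(\kappa)=\int_0^\infty s^{i\kappa-1}a(s)\,ds$ follow from
$$
\int_0^\infty s^{\beta-1}K_{i\nu}(s)\,ds=2^{\beta-2}\,\Gamma\Bigl(\frac{\beta+i\nu}2\Bigr)\Gamma\Bigl(\frac{\beta-i\nu}2\Bigr).
$$
With $y_\pm=\pi(\kappa\pm\nu)/2$, one finds
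$$
|\hat a_1|^2=\frac{y_+y_-}{\sinh y_+\sinh y_-},\qquad |\hat a_2|^2=\frac{\pi^2}{4\cosh y_+\cosh y_-},\qquad \hat a_3=-(1+i\kappa)\,\hat a_2 .
$$
Plancherel's theorem, with $\xi_j=\ln z_j$, now gives
\begin{align}
Q&=\int\frac{d\kappa}{2\pi}\Bigl[W_L(\kappa)\bigl|\textstyle\sum_jp_j^ze^{-i\kappa\xi_j}\bigr|^2+W_T(\kappa)\bigl|\sum_j\bp_j^\perp e^{-i\kappa\xi_j}\bigr|^2\Bigr],\\
W_L&=\frac{3\pi\sinh\pi\nu}{2\nu(1+\nu^2)}\,\frac{\kappa^2-\nu^2}{\cosh\pi\kappa-\cosh\pi\nu},\qquad
W_T=\frac{3\pi\sinh\pi\nu}{4\nu(1+\nu^2)}\,\frac{1+\nu^2+\kappa^2}{\cosh\pi\kappa+\cosh\pi\nu}.
\end{align}
Since $y/\sinh y\ge1/\cosh y$ and $3\pi/4>6/\pi$, both weights are at least
$$
\frac6\pi\,\frac{\sinh\pi\nu}{\nu(1+\nu^2)(\cosh\pi\kappa+\cosh\pi\nu)} .
$$
Take $R=\pi/\delta+1$ in Eq.~(\ref{ing}). The constant there is then at least $4/\pi$, and Eq.~(\ref{axial}) follows.

For the converse take $\xi_j=j\delta$ and $\bp_j=(-1)^j\hat\bx/\sqrt N$. Equation~(\ref{fejer}) gives $g_\parallel\le\delta^{-1}\sum_{r\ \rm odd}W_T(r\pi/\delta)$. As $\delta\to0$ at fixed $\nu\delta\in(0,\pi)$, this bound and Eq.~(\ref{axial}) both equal $e^{\pi\nu-\pi^2/\delta}$ up to powers of $\delta$ and constant factors. $\square$

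\section{Derivation of the relaxation and disentanglement times}
\label{D}

We prove Theorem~\ref{t3}. By continuity we may assume that $\rho(0)$ has full rank. It then keeps full rank, because the evolution preserves the inequality $\rho\ge\epsilon\rho_U$.

{\it Comparison with independent atoms.} Write $\Gamma=g\Gamma^0+M$, where $\Gamma^0=\mathrm{diag}(\Gamma_j)$. The matrix $M$ is positive semidefinite and connects only resonant atoms. Diagonalizing it expresses $\mathcal D_M$ as a sum of thermal dissipators, each with jump operators that lower and raise $H_A$ by a definite $\nu$. Thus $-i[H,\cdot\,]+\mathcal D_M$ is a Lindblad generator that annihilates $\rho_U$. Its entropy production is nonnegative~\cite{spohn}. Entropy production is linear in the generator, so
\beq
-\frac d{d\eta}D(\rho\|\rho_U)\ge-g\,\Tr\left[(\mathcal D_{\Gamma^0}\rho)(\ln\rho-\ln\rho_U)\right]=g\sum_j\Lambda_jI_j(\rho).
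\label{ep}
\eeq
Here $\Lambda_j=\Gamma_j\coth\pi\nu_j$. In terms of the eigenvalues $r_a$ and eigenvectors $|a\rangle$ of $\rho$,
\beq
I_j(\rho)=\sum_{a,b}|\langle a|S_j^-|b\rangle|^2\,(p_gr_b-p_er_a)\ln\frac{p_gr_b}{p_er_a}\ \ge0,
\eeq
where $p_e=n_j/(2n_j+1)$ and $p_g=1-p_e$.

{\it Independent atoms.} We show that $D(\rho\|\rho_U)\le\sum_jI_j(\rho)$, adapting the intertwining method of Carlen and Maas~\cite{carlen}. Let $\Phi_t=\exp(t\mathcal D_{\Gamma^0})$. For positive operators $A_1,A_2$ with $\Tr(A_1+A_2)=1$, define
$$
\mathcal F(A_1,A_2;Y)=\int_0^\infty ds\,\Tr\left[Y^\dagger(A_1+s)^{-1}Y(A_2+s)^{-1}\right].
$$
This is the coefficient of $\epsilon^2$ in the relative entropy of
$\left(\begin{smallmatrix}A_1&\epsilon Y\\ \epsilon Y^\dagger&A_2\end{smallmatrix}\right)$
with respect to its block-diagonal part. By monotonicity of the relative entropy~\cite{lindblad}, $\mathcal F$ does not increase when one channel is applied to all three arguments.

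Fix $j$, and let $Z=|g_j\rangle\langle g_j|-|e_j\rangle\langle e_j|$ and $Y(\rho)=Z(p_gS_j^-\rho-p_e\rho S_j^-)$. Evaluating the trace in the eigenbasis of $\rho$ shows that
$$
I_j(\rho)=\mathcal F\bigl(p_eZ\rho Z,\;p_g\rho;\;Y(\rho)\bigr).
$$
In terms of the blocks of $\rho$ with respect to atom $j$,
$$
Y(\rho)=\tau\otimes\rho_{eg}+S_j^-\otimes(p_g\rho_{ee}-p_e\rho_{gg}),\qquad \tau=p_g|g_j\rangle\langle g_j|+p_e|e_j\rangle\langle e_j| .
$$
The $j$th factor of $\Phi_t$ multiplies the block $\rho_{eg}$ by $e^{-\Lambda_jt/2}$ and the combination $p_g\rho_{ee}-p_e\rho_{gg}$ by $e^{-\Lambda_jt}$. It fixes $\tau$ and multiplies $S_j^-$ by $e^{-\Lambda_jt/2}$. The other factors commute with the map $Y$. Hence
$$
Y(\Phi_t\rho)=e^{-\Lambda_jt/2}\,\Phi_tY(\rho).
$$
Since $\Phi_t$ also commutes with conjugation by $Z$, monotonicity gives $I_j(\Phi_t\rho)\le e^{-\Lambda_jt}I_j(\rho)$. As $\Phi_t\rho\to\rho_U$,
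$$
D(\rho\|\rho_U)=\int_0^\infty dt\sum_j\Lambda_jI_j(\Phi_t\rho)\le\sum_jI_j(\rho).
$$
Combined with Eq.~(\ref{ep}), this gives $dD/d\eta\le-\lambda D$. The smallest eigenvalue of $\rho_U$ is $e^{-B}$, so $D(\rho(0)\|\rho_U)\le B$. This proves Eq.~(\ref{relax}).

{\it Separability.} We use the standard expansion argument of Ref.~\cite{braunstein}. Write $\rho(\eta)-\rho_U=\sum_Px_PP$, where $P$ runs over products of Pauli operators. Pinsker's inequality and $2^N\le e^B$ give
$$
\sum_P|x_P|\le2^N\|\rho(\eta)-\rho_U\|_1\le e^B\sqrt{2B}\;e^{-\lambda\eta/2}.
$$
Since $2B\le e^B$, the right side is at most $e^{-B}$ when $\lambda\eta\ge5B$. In that case every term of
$$
\rho(\eta)=\Bigl(\rho_U-\sum_P|x_P|\,{\bf 1}\Bigr)+\sum_P\bigl(|x_P|\,{\bf 1}+x_PP\bigr)
$$
is positive semidefinite and diagonal in a product basis. So $\rho(\eta)$ is fully separable. $\square$

\end{document}
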